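\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fol}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Comp}{\mathcal C}
\newcommand{\sym}{\mathfrak s}
\newcommand{\cl}{\mathfrak c}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\PGL}{\mathrm{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
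\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stability of intersections of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F_1,\dots,\F_k$ be foliations on $\PP^n$ in general position, with arbitrary codimensions and singularities, whose intersection has dimension at least two. We prove that the deformation space of the intersection is the product of the deformation spaces of the $\F_i$ if and only if no $\F_i$ has a transverse infinitesimal symmetry. Thus irreducible components of the spaces of foliations can be intersected, and the result is again an irreducible component. In every codimension at least two this gives components whose very general member has no invariant hypersurface and is not a pullback from a lower dimension. For mild singularities we also compute all first order deformations in the presence of symmetries, and obtain a second family of components. The main tool is a Lefschetz theorem for de Rham cohomology along the leaves.
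\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central problem about holomorphic foliations on $\PP^n$ is to find the irreducible components of the schemes that parametrize them. Pullbacks are one of the main sources of components. The foliations pulled back from $\PP^2$ were shown to be stable in \cite{CLE}. Gargiulo Acea, Molinuevo and Velazquez \cite{GMV} studied first order perturbations of pullbacks from toric varieties, and further stability theorems followed in \cite{GMQV,Per}.

Much less is known in codimension $q\geq2$. The components in the literature come from fibrations \cite{CPV}, split tangent sheaves and group actions \cite{CP}, logarithmic forms \cite{CLlog,Gar} and pullbacks of foliations by curves \cite{CSL}; see also \cite{CM} for degree two. The most direct way of producing a foliation of higher codimension is to intersect foliations of lower codimension. Not every foliation arises in this way \cite{CL2}, and a deformation of an intersection has no evident reason to be contained in another foliation. Intersections of unexpectedly small codimension are studied in \cite{BP}. Here we deal with those of the expected codimension, and we begin by fixing some notation.

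\medskip

A foliation $\F$ of codimension $q$ on $\PP^n$ is defined by a locally decomposable integrable form $\omega\in H^0(\PP^n,\Omega^q_{\PP^n}(\ell))$ whose zeros have codimension at least two. The classes of these forms make up a quasi-projective scheme $\Fol^q(\PP^n,\ell)$. On the regular locus of $\F$, the normal bundle $N_\F$ carries the Bott connection along the leaves. A \emph{transverse symmetry} of $\F$ is a flat regular section of $N_\F$ over this locus. We write $\sym(\F)$ for the space of transverse symmetries, and $\cl(\F)$ for the space of regular closed $1$-forms along the leaves, over the same locus. When $q=1$, the nonzero elements of $\sym(\F)$ are the polynomial integrating factors of $\omega$. In particular, $\sym(\F)=0$ if $q=1$ and $\F$ has no invariant algebraic hypersurface.

Throughout the article $k\geq2$, $q=q_1+\dots+q_k\leq n-1$ with $q_i\geq 1$, and $\ell=\ell_1+\dots+\ell_k$. Our subject is the intersection map
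\[
\mu:\prod_{i=1}^k\Fol^{q_i}(\PP^n,\ell_i)\dashrightarrow\Fol^q(\PP^n,\ell),\qquad
([\omega_1],\dots,[\omega_k])\longmapsto[\omega_1\wedge\dots\wedge\omega_k].
\]
It is a morphism on the open set where the zeros of the product have codimension at least two.

\medskip

The article is divided as follows.

Section \ref{prelim} collects the facts that we need on deformations and on flat bundles along a foliation. It also introduces a condition on the position of the $\F_i$, called \emph{transversality in codimension two}. If $n\geq q+2$, this condition holds for general translates of \emph{mild} foliations, for instance of foliations whose singularities in codimension two are generically of Kupka type.

In Section \ref{lefschetzsec} we prove a Lefschetz theorem for cohomology along the leaves (Theorem \ref{lefschetz}). We extend a flat bundle from a linear subspace to its formal neighborhood by moving along the leaves, and then apply Grothendieck's algebraization theorem. Deligne's device of regarding a diagonal as a linear subspace of a join \cite{FL} turns this into a K\"unneth formula for $\F_1\cap\dots\cap\F_k$.

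Section \ref{defsec} is devoted to deformations. We first describe those of order one.

\begin{thmA}
Let $\F_1,\dots,\F_k$ be transverse in codimension two, and let $\F$ be their intersection. Then
\[
T_\F\Fol^q(\PP^n,\ell)\simeq\bigoplus_{i=1}^kT_{\F_i}\Fol^{q_i}(\PP^n,\ell_i)\ \oplus\
\bigoplus_{i=1}^k\sym(\F_i)\otimes\Big(\CC^{k-1}\oplus\bigoplus_{j\neq i}\cl(\F_j)\Big),
\]
and the inclusion of the first sum is the differential of $\mu$.
\end{thmA}

We then treat all orders, and remove every assumption on the singularities by degenerating to cones. This gives the main result.

\begin{thmB}
Let $\F_i\in\Fol^{q_i}(\PP^n,\ell_i)$ be arbitrary foliations, with $n\geq q+2$, and let $g_1,\dots,g_k\in\PGL_{n+1}(\CC)$ be general. The following conditions are equivalent:
\begin{enumerate}[1)]
\item $\mu$ is \'etale at $(g_1^*\F_1,\dots,g_k^*\F_k)$.
\item $\sym(\F_i)=0$ for every $i$.
\end{enumerate}
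\end{thmB}

Condition 1) says that every infinitesimal deformation of the intersection is, in exactly one way, an intersection of deformations of the factors. The schemes involved may be singular or nonreduced.

Section \ref{compsec} contains the consequences for irreducible components.

\begin{corC}
Let $n\geq q+2$. For each $i$, let $\Comp_i$ be an irreducible component of $\Fol^{q_i}(\PP^n,\ell_i)$ containing at least one foliation without transverse symmetries. Then the closure of $\mu(\Comp_1\times\dots\times\Comp_k)$ is an irreducible component of $\Fol^q(\PP^n,\ell)$, of dimension $\sum\dim\Comp_i$. It is generically reduced if and only if all the $\Comp_i$ are.
\end{corC}

No description of the $\Comp_i$ is required. Brunella's conjecture, in codimension one, is the alternative between having an invariant algebraic hypersurface and being a pullback from a surface. Products easily give individual counterexamples to its analogue in higher codimension. The next result shows that the analogue fails at the very general point of entire components.

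\begin{corD}
Let $q\geq2$, $n\geq q+2$ and $\ell\geq4q$. Then $\Fol^q(\PP^n,\ell)$ has an irreducible component whose very general member has no invariant algebraic hypersurface and is not a rational pullback from a variety of dimension less than $\min(n,2q)$.
\end{corD}

For $n>2q$, the general member of this component is a pullback from the toric variety $(\PP^2)^q$. For $q+2\leq n\leq 2q$ these are, to our knowledge, the first components of foliations of dimension at least two whose very general member has neither an invariant hypersurface nor an algebraically integrable subfoliation of positive dimension.

Finally, we find the component through an intersection in which logarithmic factors occur. A foliation $\F_0$ induces a flat connection $\nabla^0$ along its leaves on each $\OO(e)$, as recalled in \S\ref{flatsec}.

\begin{thmE}
Let $\Comp_0$ be a generically reduced component of $\Fol^{q_0}(\PP^n,\ell_0)$ whose general member is mild and has no transverse symmetries. Let $s\geq1$, $n\geq q_0+s+2$, $m\geq3s$ and $e_1,\dots,e_m\geq1$. Then $\Fol^{q_0+s}(\PP^n,\ell_0+\sum e_b)$ has a generically reduced irreducible component whose general member is defined by
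\begin{equation}\label{quadr}
f_1\cdots f_m\ \omega_0\wedge\eta_1\wedge\dots\wedge\eta_s,\qquad
\eta_a=c_a+\sum_{b=1}^m\lambda_{ab}\frac{\nabla^0f_b}{f_b},
\end{equation}
where $\F_0=[\omega_0]\in\Comp_0$, $f_b\in H^0(\PP^n,\OO(e_b))$, $c_a\in\cl(\F_0)$ and $\lambda_{ab}\in\CC$ are general.
\end{thmE}

\section{Foliations, flat bundles and general position}\label{prelim}

We work over $\CC$, with the Zariski topology. We will repeatedly use the following standard facts about a vector bundle on a smooth variety. Restriction to the complement of a closed set of codimension at least two is bijective on $H^0$ (Hartogs' theorem) and injective on $H^1$. If the codimension is at least three, it is bijective on $H^1$.

\subsection{Foliations and their deformations}

Write $\PP^n=\PP(V)$ and regard twisted forms as homogeneous forms on $V$. The scheme $\Fol^q(\PP^n,\ell)\subseteq\PP H^0(\Omega^q_{\PP^n}(\ell))$ is defined by the equations
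\[
\imath_v\omega\wedge\omega=0,\qquad\imath_v\omega\wedge d\omega=0\qquad(v\in{\textstyle\bigwedge^{q-1}}V),
\]
and by the open condition that the zero set $\Sing(\F)$ of $\omega$ has codimension at least two. We denote its complement by $U_\F$ and the sheaf of vector fields tangent to $\F$ by $T_\F$. On $U_\F$ we have the vector bundles $N_\F$ and $\Omega^p_\F=\bigwedge^pT_\F^*$, and $\det N_\F\simeq\OO(\ell)$. If $v\in T_\F$, the Lie derivative $L_v\omega$ is a multiple of $\omega$. Hence $v$ preserves the ideal of coefficients of $\omega$, and is tangent to every component of $\Sing(\F)$.

Let $A$ be a local Artin $\CC$-algebra, and write $X_A=X\times\Spec A$. Where $\omega\neq0$, the equations above are the Pl\"ucker relations and the Frobenius condition. Together with Hartogs' theorem this gives the following description.

\begin{remark}\label{functor}
A deformation of $\F$ over $A$, that is, an $A$-point of $\Fol^q(\PP^n,\ell)$ supported at $\F$, is the same as an involutive subbundle of the relative tangent bundle of $(U_\F)_A$ which lifts $T_\F$ and whose normal bundle has determinant isomorphic to $\OO(\ell)\otimes A$. The last condition is not automatic, since $H^1(U_\F,\OO)$ may be nonzero.
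\end{remark}

\subsection{Flat bundles}\label{flatsec}

\begin{definition}
An \emph{$\F$-flat bundle} is a vector bundle $E$ on $U_\F$ with a flat connection $\nabla:E\to\Omega^1_\F\otimes E$. We denote by $H^p_\F(E)$ the hypercohomology of the complex $\Omega^\bullet_\F\otimes E$ on $U_\F$, and by $Z_\F(E)$ the space of closed sections of $\Omega^1_\F\otimes E$ on $U_\F$.
\end{definition}

The space $H^0_\F(E)$ consists of the flat sections, and $H^1_\F(E)$ classifies extensions $0\to E\to\E\to\OO\to0$ of $\F$-flat bundles. There is an exact sequence
\begin{equation}\label{lowdeg}
0\to H^0_\F(E)\to H^0(U_\F,E)\xrightarrow{\nabla}Z_\F(E)\to H^1_\F(E)\xrightarrow{\ o\ }H^1(U_\F,E),
\end{equation}
in which $o$ forgets the connection. With this notation, $\sym(\F)=H^0_\F(N_\F)$ and $\cl(\F)=Z_\F(\OO)\subseteq H^1_\F(\OO)$. Since $\PP^n$ has no nonconstant functions and no nonzero $1$-forms,
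\begin{equation}\label{vanish}
H^0_\F(\OO)=\CC,\qquad H^0_\F(N_\F^*)=0.
\end{equation}
The Bott connection makes $\OO(\ell)=\det N_\F$ flat. As $\ell>0$, this connection is induced by a unique flat connection on $\OO(1)$ along $\F$.

A first order deformation of the subbundle $T_\F$ on $U_\F$ is a map $a:T_\F\to N_\F$, and it is involutive exactly when $a$ is closed. Choose local extensions $a_\alpha:T_{\PP^n}\to N_\F$ of $a$. Their differences are endomorphisms of $N_\F$. Up to sign, the induced deformation of $\det N_\F$ is the class
\[
\tau_\F(a)=[\,\mathrm{tr}(a_\alpha-a_\beta)\,]\in H^1(U_\F,\OO).
\]
Remark \ref{functor} therefore gives
\begin{equation}\label{tangent}
T_\F\Fol^q(\PP^n,\ell)=\ker\big(\tau_\F:Z_\F(N_\F)\to H^1(U_\F,\OO)\big).
\end{equation}

\subsection{General position}

For $x\in\PP^n$, let $K_\F(x)\subseteq T^*_x\PP^n$ be the annihilator of the values at $x$ of all germs of sections of $T_\F$. At a regular point this is the conormal space of the leaf.

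\begin{definition}
A foliation $\F$ of codimension $q$ is \emph{mild} if $\dim K_\F(x)\leq q+1$ outside a closed set of codimension at least three. The foliations $\F_1,\dots,\F_k$ are \emph{transverse in codimension $c$} if the sum of the spaces $K_{\F_i}(x)$ is direct for all $x$ outside a closed set of codimension greater than $c$.
\end{definition}

\begin{example}\label{mildex}
At a Kupka point $x$, where $\omega(x)=0$ and $d\omega(x)\neq0$, the foliation is locally the pullback by a submersion of a foliation on $\CC^{q+1}$; see \cite{Med}. So $\F$ is mild if every component of $\Sing(\F)$ of codimension two contains a Kupka point. The pullback of \emph{any} foliation by curves on $\PP^{q+1}$ under a linear projection is also mild, because the fibers have codimension $q+1$ and the center has codimension $q+2\geq3$.
\end{example}

Transversality in codimension one means exactly that $\mu$ is defined at $(\F_1,\dots,\F_k)$. In that case we write
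\[
\F=\F_1\cap\dots\cap\F_k,\qquad U=U_\F,\qquad U_i=U_{\F_i},\qquad N_i=N_{\F_i}.
\]
We have $U\subseteq U_i$, every $\F_i$-flat bundle restricts to an $\F$-flat bundle, and $N_\F=\bigoplus N_i$ as $\F$-flat bundles.

\begin{lemma}\label{position}
\begin{enumerate}[a)]
\item General translates of $\F_1,\dots,\F_k$ are transverse in codimension one.
\item If the $\F_i$ are mild and $n\geq q+2$, then general translates are transverse in codimension two.
\item The restriction of a form defining a foliation of codimension $q$ to a general linear subspace of dimension $q+1$ vanishes in codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider tuples of subspaces of $\CC^n$ with fixed dimensions adding up to $a\leq n$. Those whose sum is not direct form a set of codimension at least $n-a+1$, as do the $n\times a$ matrices of rank less than $a$.

Fix $x\in\PP^n$ and let $(g_i)$ vary in $\PGL_{n+1}^k$. The stabilizer of $x$ acts transitively on every Grassmannian of $T_x^*\PP^n$. Hence, among the tuples for which all the $g_i^*\F_i$ are regular at $x$, transversality at $x$ fails in codimension at least $n-q+1$. Each $g_i^*\F_i$ is singular at $x$ in codimension at least two. So the set of pairs $(x,(g_i))$ at which transversality fails has codimension at least two. The same holds for its general fiber over $\PGL_{n+1}^k$, which proves a).

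For b), discard the sets of codimension three in the definition of mildness. If all the foliations are regular at $x$, failure has codimension at least $n-q+1\geq3$. Failure with exactly one of them singular at $x$ has codimension at least $2+(n-q)\geq3$. Two of them are singular at $x$ in codimension at least four. We conclude as before.

For c), apply the same count to $K_\F(x)$ and the conormal space of the linear subspace. At regular points their dimensions add up to $n-1$.
\end{proof}

The next lemma will take care of the determinant condition in Remark \ref{functor}.

\begin{lemma}\label{det}
Let $\F_1,\dots,\F_k$ be transverse in codimension two. For each $i$ let $L_i$ be a line bundle on $(U_i)_A$ which is trivial on $U_i$. If $\bigotimes L_i$ is trivial on $U_A$, then every $L_i$ is trivial.
\end{lemma}

\begin{proof}
For $i\neq j$, the sets $\Sing(\F_i)$ and $\Sing(\F_j)$ have no common component of codimension two. Indeed, the conormal space of such a component at a general point would lie in both $K_{\F_i}(x)$ and $K_{\F_j}(x)$. Put $U_i'=\bigcap_{j\neq i}U_j$. The complement of $U_i\cup U_i'$ then has codimension at least three, so $H^1(U_i\cup U_i',\OO)=0$.

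By Hartogs' theorem, $L_i$ and $\bigotimes_{j\neq i}L_j^{-1}$ are isomorphic on $(U_i\cap U_i')_A$. They glue to a deformation of the trivial bundle on $U_i\cup U_i'$, and this deformation is trivial.
\end{proof}

\section{The Lefschetz theorem and the K\"unneth formula}\label{lefschetzsec}

\subsection{Restriction to a linear subspace}

In this subsection $\G$ is a foliation of codimension $q$ on a projective space $M$, and $\Lambda\subseteq M$ is a linear subspace of dimension greater than $q$. We assume that the form defining $\G$ restricts to a form on $\Lambda$ with zeros of codimension at least two, and we denote by $\F$ the resulting foliation on $\Lambda$. Put $W=U_\G$ and $U=U_\F$.

Let $\Lambda^\circ\subseteq\Lambda$ be the open set where $T_\G$ surjects onto the normal bundle of $\Lambda$. Then $\Lambda^\circ\cap W=U$, but $\Lambda^\circ$ may contain singular points of $\G$. A bar will denote the reflexive extension of a vector bundle from $W$ to $M$, or from $U$ to $\Lambda$. Since this extension is the direct image, a connection along the foliation extends to it.

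\begin{theorem}\label{lefschetz}
Let $E$ be a $\G$-flat bundle.
\begin{enumerate}[a)]
\item The restriction $H^p_\G(E)\to H^p_\F(E|_U)$ is bijective for $p=0$ and injective for $p=1$.
\item If $\Lambda\setminus\Lambda^\circ$ has codimension at least three in $\Lambda$, the restriction is bijective for $p=1$.
\item Under the hypothesis of b), let $c\in H^1_\G(E)$ satisfy $o(c|_U)=0$. Then $o(c)$ comes from $H^1(M'',\overline E)$ for some open set $M''\supseteq W$ whose complement has codimension at least three.
\end{enumerate}
\end{theorem}

We will use the following case of the Lefschetz conditions of Grothendieck \cite{SGA2}; see \cite[Chapter IV, \S1]{Har} for complete intersections.

\begin{theorem}[Grothendieck]\label{groth}
Let $\Pi$ be a linear subspace of a projective space, and complete the latter along $\Pi$.
\begin{enumerate}[i)]
\item If $\dim\Pi\geq1$, every section of the completion of a vector bundle defined near $\Pi$ comes from a section on a Zariski neighborhood of $\Pi$.
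\item If $\dim\Pi\geq2$, every vector bundle on the formal completion is the completion of a vector bundle on a Zariski neighborhood of $\Pi$.
\end{enumerate}
\end{theorem}

Observe that the complement of such a neighborhood has codimension greater than $\dim\Pi$.

Near a point $x\in\Lambda^\circ$, choose local equations $t_1,\dots,t_r$ of $\Lambda$, where $r=\mathrm{codim}\,\Lambda$. By the definition of $\Lambda^\circ$, after inverting a matrix we can find local sections $v_1,\dots,v_r$ of $T_\G$ with $v_i(t_j)=\delta_{ij}$.

\begin{remark}\label{flows}
The map $(y,z)\mapsto\exp(\sum z_iv_i)(y)$ is an isomorphism of analytic germs $(\Lambda,x)\times(\CC^r,0)\to(M,x)$. If a closed set $Y$ is defined by a $T_\G$-stable ideal, this map identifies $(Y\cap\Lambda,x)\times(\CC^r,0)$ with $(Y,x)$. Thus the codimensions of such sets, and the inclusions between them, can be read on $\Lambda$ near $x$.
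\end{remark}

Let $\Lambda'\subseteq\Lambda^\circ$ be a nonempty open set and $\mathfrak M$ the formal completion of $M$ along $\Lambda'$. A \emph{formal flat bundle} is a vector bundle on $\mathfrak M$ with a flat connection along $T_\G$. Its restriction to $\Lambda'\cap U$ has a flat connection along $\F$. The proof of the next lemma is a formal version of the method of Euler-like vector fields \cite{BLM}.

\begin{lemma}\label{formal}
\begin{enumerate}[a)]
\item Let $\mathfrak E$ be a formal flat bundle. Every section of $\mathfrak E|_{\Lambda'}$ which is flat on $\Lambda'\cap U$ extends uniquely to a flat section of $\mathfrak E$.
\item Every vector bundle $\E$ on $\Lambda'$ with a flat connection along $T_\F$ is the restriction of a formal flat bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on an affine open set where the $t_i$ and $v_i$ are defined. Let $I=(t_1,\dots,t_r)$ and $\rho=\sum t_iv_i\in T_\G$. Then $\rho(t_i)=t_i$ and $\nabla_\rho\mathfrak E\subseteq I\mathfrak E$, so $\nabla_\rho$ acts on $I^m\mathfrak E/I^{m+1}\mathfrak E$ as multiplication by $m$. Solving order by order, we see that
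\begin{equation}\label{euler}
\ker\nabla_\rho\longrightarrow\mathfrak E/I\mathfrak E
\end{equation}
is bijective. This remains true after completing at a closed point.

a) Uniqueness follows from \eqref{euler}. Let $\tilde\sigma\in\ker\nabla_\rho$ be the lift of the given section $\sigma$. As $\mathfrak E$ is locally free and $\Lambda'$ is irreducible, the flatness of $\tilde\sigma$ can be checked in the completed local ring at a single point $y\in U$. There we have formal coordinates $(t,z,h)$ in which $\Lambda=\{t=0\}$ and $\G$ is given by $dh_1=\dots=dh_q=0$, and $\mathfrak E$ has a flat basis $(e_j)$. Since $\sigma$ is flat, $\sigma=\sum c_j(h)\,e_j|_\Lambda$. The section $\sum c_j(h)e_j$ is flat, so it equals $\tilde\sigma$ by \eqref{euler}. The local extensions glue by uniqueness.

b) Applied to $\OO_{\mathfrak M}$, the bijection \eqref{euler} identifies the subring $\ker\rho$ with $\OO_\Lambda$. Thus $\OO_{\mathfrak M}=\OO_\Lambda[[t]]$ and $\rho=\sum t_i\partial/\partial t_i$. Expand $v\in T_\G$ as
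\[
v=\sum_iv(t_i)\frac{\partial}{\partial t_i}+\sum_\alpha t^\alpha w_\alpha,\qquad w_\alpha\in T_\Lambda .
\]
At $y\in U$, the first integrals $h_j$ are killed by $\rho$, so they do not depend on $t$ in this presentation. From $v(h_j)=0$ we get $w_\alpha(h_j)=0$. Hence $w_\alpha$ is generically tangent to $\F$, which means that $w_\alpha\in T_\F$. The formula
\[
\nabla_v=\sum_iv(t_i)\frac{\partial}{\partial t_i}+\sum_\alpha t^\alpha\nabla_{w_\alpha}
\]
therefore defines a flat connection on $\E[[t]]$ restricting to the given one. On overlaps, a) extends the identity of $\E$ uniquely to flat isomorphisms between these local bundles, so they glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
a) By Lemma \ref{formal}, a flat section of $E|_U$ extends uniquely to the formal completion along $U$. The set $U$ contains a line. By Theorem \ref{groth} the formal section is algebraic near this line, and by Hartogs' theorem it extends to $W$. This section is flat and has the prescribed restriction, because both facts hold formally at one point. This settles the case $p=0$. Now suppose that an extension $0\to E\to\E\to\OO\to0$ of $\G$-flat bundles splits on $U$. The case $p=0$, applied to $\E$ and to $\OO$, extends the splitting to $W$.

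b) Let $0\to E|_U\to\E\to\OO\to0$ be an extension of $\F$-flat bundles.

\emph{Step 1: formal extension.} A reflexive sheaf on a smooth variety is locally free outside codimension three. The locus where $\overline E$ is not locally free is defined by a Fitting ideal. This ideal is $T_\G$-stable, because $\overline E$ has a connection. By Remark \ref{flows}, the locus meets $\Lambda^\circ$ in codimension at least three. So there is an open set $\Lambda'\subseteq\Lambda^\circ$, with complement of codimension at least three in $\Lambda$, along which $\overline E$ and $\overline\E$ are both locally free. Fix a general plane $\Pi\subseteq\Lambda$. It is contained in $\Lambda'$ and meets $U$.

By Hartogs' theorem, the extension gives a complex of flat maps
\begin{equation}\label{complex}
\overline E|_{\Lambda'}\to\overline\E|_{\Lambda'}\to\OO_{\Lambda'} .
\end{equation}
Lemma \ref{formal} extends $\overline\E|_{\Lambda'}$ to a formal flat bundle $\mathfrak E$, and extends \eqref{complex} to a complex of flat maps $\overline E|_{\mathfrak M}\to\mathfrak E\to\OO_{\mathfrak M}$.

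\emph{Step 2: algebraization.} Complete along $\Pi$. By Theorem \ref{groth}, we obtain the completion of a complex of vector bundles
\begin{equation}\label{complex2}
\overline E|_{M'}\to\E'\to\OO_{M'}
\end{equation}
on a neighborhood $M'$ of $\Pi$ in $M$. The connection is algebraic as well. To see this, let $\mathcal A$ be the vector bundle of first order differential operators on $\E'$ with scalar symbol, and let $\mathcal V\to T_\G$ be a surjection from a vector bundle. The connection gives a formal section of $\Hom(\mathcal V,\mathcal A)$, which is algebraic after shrinking $M'$. It factors through $T_\G$ and defines a flat connection for which the maps in \eqref{complex2} are flat, since all these identities hold formally at a point of $\Pi$.

\emph{Step 3: exactness.} Let $\Sigma\subseteq M'$ be the set where \eqref{complex2} is not a short exact sequence of vector bundles. It is the union of the zero loci of the flat maps $\E'\to\OO$ and $\det\overline E\to\bigwedge^{\mathrm{rk}E}\E'$, so it is defined by a $T_\G$-stable ideal. Let $x\in\Pi$. The germ of $\Sigma\cap\Lambda$ at $x$ is the corresponding locus for \eqref{complex}. It is therefore contained in $\Lambda'\setminus U\subseteq\Sing(\G)$. By Remark \ref{flows}, $\Sigma\subseteq\Sing(\G)$ near $x$.

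It follows that the closure of $\Sigma\cap W$ misses $\Pi$, as does $M\setminus M'$. Hence \eqref{complex2} is an extension of flat bundles on $W$ minus a set of codimension at least three. The underlying extension of vector bundles extends to $W$, because $H^1(\cdot,E)$ is unchanged. The connection extends by Hartogs' theorem. This defines a class $c\in H^1_\G(E)$.

By construction, the restriction of \eqref{complex2} to $\Lambda$ is formally isomorphic to \eqref{complex} along $\Pi$, compatibly with the connections. By Theorem \ref{groth} for $\Pi\subseteq\Lambda$, the isomorphism is algebraic near $\Pi$. So $c|_U$ and the given extension are isomorphic on $U$ minus a closed subset of $\Lambda$ that misses $\Pi$. By Hartogs' theorem they are isomorphic on $U$.

c) By a), the class $c$ is the one that we have just constructed from $c|_U$. If $o(c|_U)=0$, then \eqref{complex} is split exact on all of $\Lambda'$. Hence $\Sigma\cap\Pi=\emptyset$, and we can take $M''=W\cup(M'\setminus\Sigma)$.
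\end{proof}

\subsection{Cohomology of an intersection}

We return to foliations $\F_i=[\omega_i]$ on $\PP^n=\PP(V)$ which are transverse in codimension one, with intersection $\F$. Let $M=\PP(V^k)$, and let $\Lambda\simeq\PP^n$ be the linear subspace given by the diagonal of $V^k$.

\begin{definition}
The \emph{join} of $\F_1,\dots,\F_k$ is the foliation $\G$ on $M$ defined by the form $\omega_1(x_1)\wedge\dots\wedge\omega_k(x_k)$, where $(x_1,\dots,x_k)\in V^k$.
\end{definition}

The restriction of $\G$ to $\Lambda$ is $\F$. On the open set where all the $x_i$ are nonzero, the projection $\pi:M\dashrightarrow(\PP^n)^k$ is a principal bundle under the torus $\mathbb T=(\CC^*)^k/\CC^*$, and $\G$ is the pullback of $\F_1\times\dots\times\F_k$. The regular locus of $\G$ is $W=\pi^{-1}(U_1\times\dots\times U_k)$.

The map $\pi$ sends $\Lambda$ isomorphically onto the diagonal, whose conormal space consists of the tuples of covectors with sum zero. Hence $x\in\Lambda^\circ$ whenever the sum of the $K_{\F_i}(x)$ is direct. In particular, transversality in codimension two implies the hypothesis of Theorem \ref{lefschetz} b).

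On $W$, the bundle $\OO_M(1)$ is the pullback of $\OO(1)$ from each of the $k$ factors. It thus inherits $k$ flat connections $\nabla^1,\dots,\nabla^k$ along $\G$. Let
\[
\theta_{ij}=\nabla^i-\nabla^j\in Z_\G(\OO),\qquad\Theta=\langle\theta_{ij}\rangle_\CC .
\]
These forms are $\mathbb T$-invariant. For fixed $i$, the $\theta_{ij}$ with $j\neq i$ are a basis of $\Theta$, and they restrict to a basis of the invariant $1$-forms on each fiber of $\pi$. So $\dim\Theta=k-1$. We use the same symbols for the restrictions to $\Lambda$.

\begin{theorem}\label{kunneth}
Let $E_i$ be an $\F_i$-flat bundle for each $i$. The product map
\[
H^\bullet_{\F_1}(E_1)\otimes\dots\otimes H^\bullet_{\F_k}(E_k)\otimes{\textstyle\bigwedge^\bullet}\Theta\longrightarrow H^\bullet_\F(E_1\otimes\dots\otimes E_k)
\]
is bijective in degree zero and injective in degree one. If the $\F_i$ are transverse in codimension two, it is bijective in degree one.
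\end{theorem}

\begin{proof}
Put $E=\pi^*(E_1\boxtimes\dots\boxtimes E_k)$. By Theorem \ref{lefschetz}, it suffices to identify the left side with $H^\bullet_\G(E)$. Since $\pi$ is affine, the latter is the hypercohomology of $\pi_*(\Omega^\bullet_\G\otimes E)$. This complex is the direct sum of its weight spaces under $\mathbb T$. The orbits of $\mathbb T$ are tangent to $\G$, so Cartan's formula shows that the summands of nonzero weight are acyclic. The summand of weight zero is
\[
(\Omega^\bullet_{\F_1}\otimes E_1)\boxtimes\dots\boxtimes(\Omega^\bullet_{\F_k}\otimes E_k)\otimes{\textstyle\bigwedge^\bullet}\Theta .
\]
Choose a finite affine cover of each $U_i$. The hypercohomology of this summand is computed by the tensor product over $\CC$ of the $k$ \v Cech--de Rham complexes and $\bigwedge^\bullet\Theta$. The claim follows from the K\"unneth formula for complexes of vector spaces.
\end{proof}

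For first order deformations we need closed forms rather than cohomology classes.

\begin{proposition}\label{closedforms}
Let $\F_1,\dots,\F_k$ be transverse in codimension two, and let $E$ be an $\F_i$-flat bundle for some $i$. Then restriction and multiplication give an isomorphism
\[
Z_\F(E)\simeq Z_{\F_i}(E)\ \oplus\ H^0_{\F_i}(E)\otimes\Big(\Theta\oplus\bigoplus_{j\neq i}\cl(\F_j)\Big).
\]
\end{proposition}

\begin{proof}
We have $H^0(U,E)=H^0(U_i,E)$, and $H^0_\F(E)=H^0_{\F_i}(E)$ by Theorem \ref{kunneth}. So the exact forms for $\F$ and for $\F_i$ correspond bijectively. By \eqref{lowdeg}, it remains to compute the kernel of $o$ on $H^1_\F(E)$.

Let $(\xi_a)$ be a basis of $H^0_{\F_i}(E)$. By Theorem \ref{kunneth}, a class in $H^1_\F(E)$ is the restriction of a unique class on $W$ of the form
\[
c=c_i+\sum_a\xi_a\otimes\Big(\theta_a+\sum_{j\neq i}c_{aj}\Big),\qquad
c_i\in H^1_{\F_i}(E),\quad\theta_a\in\Theta,\quad c_{aj}\in H^1_{\F_j}(\OO).
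\]
We must show that $o(c|_U)=0$ forces $o(c_i)=0$ and $o(c_{aj})=0$.

Fix $j\neq i$. Map $V$ to $M$ by letting $x_j$ vary and giving general values to the other $x_l$. The reflexive extension to $M$ of the pullback of $E$ is still the pullback of $E$ over the open set $\{[x_i]\in U_i\}$. On $V$ it therefore becomes the trivial bundle with fiber $E(x_i)$. By Theorem \ref{lefschetz} c), the pullback of $o(c)$ extends to the complement of a set of codimension at least three in $V$. Hence it is zero. Denoting by $\widehat U_j\subseteq V$ the cone over $U_j$, this says that
\[
\sum_a\xi_a(x_i)\otimes o(c_{aj})=0\quad\text{in }E(x_i)\otimes H^1(\widehat U_j,\OO)
\]
for general $x_i$. The $\xi_a$ are linearly independent over $\CC$, and $H^1(U_j,\OO)$ is a direct summand of $H^1(\widehat U_j,\OO)$. Therefore $o(c_{aj})=0$ for all $a$ and $j$. Then $o(c_i)$ vanishes on $U$, and hence on $U_i$.
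\end{proof}

\section{Deformations of an intersection}\label{defsec}

\subsection{First order deformations}

The differential of $\mu$ sends $(a_1,\dots,a_k)$, with $a_i\in Z_{\F_i}(N_i)$, to
\[
(a_1|_{T_\F},\dots,a_k|_{T_\F})\in\bigoplus_iZ_\F(N_i)=Z_\F(N_\F).
\]
Transverse symmetries give further tangent vectors.

\begin{lemma}\label{twist}
Let $\F_1,\dots,\F_k$ be transverse in codimension one. If $\xi\in\sym(\F_i)$ and $u\in\Theta\oplus\bigoplus_{j\neq i}\cl(\F_j)$, then $\tau_\F(\xi\otimes u)=0$.
\end{lemma}

\begin{proof}
Let $u_\alpha$ be local $1$-forms extending $u$. Then $\tau_\F(\xi\otimes u)$ is the class of the cocycle $\langle u_\alpha-u_\beta,\xi\rangle$. For $j\neq i$, the summand $N_j^*$ of $N_\F^*$ pairs to zero with $\xi$. If $u\in\cl(\F_j)$, we can choose the $u_\alpha$ to agree with $u$ on $T_{\F_j}$. Their differences lie in $N_j^*$, so the cocycle is zero.

It remains to consider $u=\theta_{ij}$. Choose local connections $D^i_\alpha$ and $D^j_\alpha$ on $\OO(1)$, defined in all directions, which extend $\nabla^i$ and $\nabla^j$. Taking $u_\alpha=D^i_\alpha-D^j_\alpha$, the cocycle becomes $\langle D^i_\alpha-D^i_\beta,\xi\rangle$.

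Let $\tilde\xi$ be a local vector field lifting $\xi$. It preserves $\F_i$, because $\xi$ is flat. So its Lie derivative $L_{\tilde\xi}$ acts on $\det N_i=\OO(\ell_i)$, and hence on $\OO(1)$. The difference $f_\alpha=(D^i_\alpha)_{\tilde\xi}-L_{\tilde\xi}$ is a function. It does not depend on the lift, since both operators agree with $\nabla^i$ for vector fields tangent to $\F_i$. The cocycle equals $f_\alpha-f_\beta$, so its class is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
Applying Proposition \ref{closedforms} to each $N_i$, we get
\[
Z_\F(N_\F)=\bigoplus_iZ_{\F_i}(N_i)\ \oplus\ \bigoplus_i\sym(\F_i)\otimes\Big(\Theta\oplus\bigoplus_{j\neq i}\cl(\F_j)\Big).
\]
By Lemma \ref{twist}, $\tau_\F$ vanishes on the second sum. On the first sum it is given by $(a_i)\mapsto\sum\tau_{\F_i}(a_i)|_U$. By Lemma \ref{det} over the dual numbers, this vanishes if and only if every $\tau_{\F_i}(a_i)$ does. Now apply \eqref{tangent}.
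\end{proof}

\begin{example}
Take two pencils of planes in $\PP^3$ with disjoint axes. They are transverse in codimension two. Each moves in a Grassmannian of dimension $4$ and has $\sym\simeq H^0(\PP^1,T_{\PP^1})$ and $\cl=0$. Theorem A gives a tangent space of dimension $4+4+3+3=14$. The intersection is defined by a global vector field, and indeed $\dim\PP H^0(\PP^3,T_{\PP^3})=14$.
\end{example}

\subsection{Deformations of higher order}

Since the factors may be obstructed, Theorem A does not imply that $\mu$ is \'etale. We prove this directly, by showing that the decomposition of the conormal bundle persists.

\begin{proposition}\label{etale}
Let $\F_1,\dots,\F_k$ be transverse in codimension two, with $\sym(\F_i)=0$ for all $i$. Then $\mu$ is \'etale at $(\F_1,\dots,\F_k)$.
\end{proposition}

\begin{proof}
Put $Q_i=\bigoplus_{j\neq i}N_j^*$. We claim that
\begin{equation}\label{three}
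H^0_\F(N_i\otimes Q_i)=0,\qquad H^1_\F(N_i\otimes Q_i)=0,\qquad H^0_\F(N_i\otimes{\textstyle\bigwedge^2}Q_i)=0 .
\end{equation}
We compute these spaces by Theorem \ref{kunneth}. Every summand of the first and of the third has the factor $H^0_{\F_i}(N_i)=0$. Every summand of $H^1_\F(N_i\otimes N_j^*)$ has either this factor or the factor $H^0_{\F_j}(N_j^*)$, which is zero by \eqref{vanish}. This proves the claim.

It suffices to show that every deformation $\F_A$ of $\F$ over a local Artin algebra $A$ is the intersection of unique deformations $\F_{i,A}$ of the $\F_i$. We use induction on the length of $A$. Let $A'=A/(\delta)$, where $\delta\neq0$ lies in the maximal ideal and is annihilated by it. By induction, $\F_{A'}=\bigcap\F_{i,A'}$ in a unique way. We work on $U_A$, with differential forms relative to $A$. Let $N_A^*$ be the conormal bundle of $\F_A$, with its Bott connection $\nabla_v\alpha=\imath_vd\alpha$. Its reduction to $A'$ is the direct sum of the flat subbundles $N^*_{i,A'}$.

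\emph{Step 1: $N^*_{i,A'}$ lifts to a unique flat subbundle $S_i\subseteq N_A^*$.} Lifts as a subbundle exist locally, and they form a torsor under $\Hom(N_i^*,Q_i)=N_i\otimes Q_i$. For a local lift $S$, consider the second fundamental form
\[
T_{\F_A}\to\Hom(S,N_A^*/S),\qquad v\mapsto(\alpha\mapsto\nabla_v\alpha\bmod S).
\]
It vanishes modulo $\delta$, so it equals $\delta\,b(S)$ for a section $b(S)$ of $\Omega^1_\F\otimes N_i\otimes Q_i$. Write $\nabla$ in block form with respect to a local complement of $S$. The off-diagonal block of the equation $\nabla^2=0$ says that $b(S)$ is closed. Changing $S$ by a section $u$ of $N_i\otimes Q_i$ adds $\nabla u$ to $b(S)$.

The differences between local lifts, together with the forms $b(S)$, thus define a class in $H^1_\F(N_i\otimes Q_i)$. It vanishes exactly when a global flat lift exists, and two flat lifts differ by an element of $H^0_\F(N_i\otimes Q_i)$. Both spaces are zero by \eqref{three}.

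\emph{Step 2: $S_i$ is integrable.} Let $\alpha$ be a local section of $S_i$. For $v\in T_{\F_A}$ we have $\imath_vd\alpha\in S_i$. Hence the image of $d\alpha$ in $\bigwedge^2(\Omega^1/S_i)$ lies in $\bigwedge^2(N_A^*/S_i)$. The Frobenius tensor of $S_i$ is therefore a linear map
\[
\kappa:S_i\to{\textstyle\bigwedge^2}(N_A^*/S_i).
\]
It is flat, because the Bott connection is given by Lie derivatives, and these commute with $d$. It vanishes modulo $\delta$, because $\F_{i,A'}$ is integrable. So it defines an element of $H^0_\F(N_i\otimes\bigwedge^2Q_i)$, and $\kappa=0$ by \eqref{three}.

\emph{Step 3: $S_i$ is defined by a polynomial form.} Near a point of $U_i$, the bundle $S_i$ is the graph of a map from $N_i^*\otimes A$ to a complement. By Hartogs' theorem it extends to an integrable subbundle on $(U_i)_A$. By Nakayama's lemma, $N_A^*=\bigoplus S_i$ on $U_A$. Hence the line bundles $L_i=\det S_i\otimes\OO(\ell_i)$ have trivial tensor product on $U_A$, and Lemma \ref{det} shows that each of them is trivial.

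By Remark \ref{functor}, $S_i$ is the conormal bundle of a deformation $\F_{i,A}$ of $\F_i$, and $\F_A=\bigcap\F_{i,A}$. In any other such decomposition the conormal bundles are flat lifts of the $N^*_{i,A'}$. So the decomposition is unique, by Step 1.
\end{proof}

\subsection{Arbitrary singularities}

If the $\F_i$ are not mild, moving them need not make them transverse in codimension two. However, \'etaleness is an open condition, so it may be checked on the boundary of the orbit.

\begin{lemma}\label{cone}
For every $\F\in\Fol^q(\PP^n,\ell)$, the closure of the $\PGL_{n+1}$-orbit of $\F$ in $\Fol^q(\PP^n,\ell)$ contains a mild foliation $\F'$ with $\sym(\F')\simeq\sym(\F)$.
\end{lemma}

\begin{proof}
Let $\F=[\omega]$. Write $V=V'\oplus V''$ with $V'$ general of dimension $q+2$, and let $\Lambda=\PP(V')$. By Lemma \ref{position} c), the form $\omega|_{V'}$ vanishes in codimension at least two. It defines a foliation $\F|_\Lambda$.

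Let $g_t$ act as the identity on $V'$ and as multiplication by $t$ on $V''$. As $t\to0$, the form $g_t^*\omega$ tends to the pullback of $\omega|_{V'}$ under the projection $V\to V'$. This limit defines a point $\F'$ of $\Fol^q(\PP^n,\ell)$, which is mild by Example \ref{mildex}. Both $\F$ and $\F'$ restrict to $\F|_\Lambda$, and their normal bundles restrict to its normal bundle, compatibly with the Bott connections. Theorem \ref{lefschetz} a) gives $\sym(\F)\simeq\sym(\F|_\Lambda)\simeq\sym(\F')$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume 2), and let $\F_i'$ be the foliation attached to $\F_i$ by Lemma \ref{cone}. By Lemma \ref{position} b), general translates of the $\F_i'$ are transverse in codimension two. By Proposition \ref{etale}, $\mu$ is \'etale at such a tuple. This tuple lies in the closure of the $\PGL_{n+1}^k$-orbit of $(\F_1,\dots,\F_k)$. The \'etale locus of $\mu$ is open and the orbit is irreducible. Hence the \'etale locus contains a dense open subset of the orbit, which is 1).

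Conversely, replace the $\F_i$ by general translates. By Lemma \ref{position} a) they are transverse in codimension one. Suppose that $0\neq\xi\in\sym(\F_i)$, and choose $j\neq i$. By Lemma \ref{twist}, $\xi\otimes\theta_{ij}$ is tangent to $\Fol^q(\PP^n,\ell)$ at $\F$. By the injectivity in Theorem \ref{kunneth}, its class in $H^1_\F(N_i)$ does not come from $H^1_{\F_i}(N_i)$. So the differential of $\mu$ is not surjective.
\end{proof}

\begin{remark}
The bound $n\geq q+2$ cannot be lowered. If $n=q+1$, then $\Fol^q(\PP^n,\ell)$ is open in a projective space, and its general member has isolated singularities. On the other hand, $\Sing(\F_1)\subseteq\Sing(\F)$, and Bott's vanishing theorem shows that $\Sing(\F_1)$ has a component of codimension at most $q_1+1<n$. So $\mu$ is nowhere \'etale.
\end{remark}

\section{Irreducible components}\label{compsec}

\subsection{Intersections of components}

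\begin{proof}[Proof of Corollary C]
The product $\Comp_1\times\dots\times\Comp_k$ is an irreducible component of $\prod\Fol^{q_i}(\PP^n,\ell_i)$, and it is invariant under the connected group $\PGL_{n+1}^k$. By Theorem B it meets the \'etale locus of $\mu$. So $\mu$ is \'etale at its generic point. An \'etale morphism sends the generic point of a component to the generic point of a component of the same dimension, and one of the two local rings is reduced if and only if the other is.
\end{proof}

\begin{remark}
If all the $q_i$ equal $1$, then Theorem \ref{kunneth} and \eqref{vanish} show that the algebra of flat endomorphisms of $N_\F=\bigoplus N_i$ is $\CC^k$. The decomposition of $N_\F$ into flat line bundles is therefore unique, and $\mu$ is injective up to the order of the factors. Thus different unordered collections of components in codimension one give different components in Corollary C.
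\end{remark}

\begin{lemma}\label{hypersurface}
Let $\F_1,\dots,\F_k$ be transverse in codimension two. If $\F$ has an invariant algebraic hypersurface, then so does some $\F_i$.
\end{lemma}

\begin{proof}
Let $f$ be an equation of the hypersurface, of degree $e$. By invariance, the form $u=\nabla^1f/f$ has no poles, so $u\in Z_\F(\OO)$. By Proposition \ref{closedforms}, $u$ lies in $\Theta\oplus\bigoplus_i\cl(\F_i)$. In particular, it is the restriction of a closed form $\tilde u\in Z_\G(\OO)$ along the join $\G$.

Consider the $\G$-flat bundle $(\OO_M(e),\nabla^1-\tilde u)$. Then $f$ is a flat section of its restriction to $U$. By Theorem \ref{lefschetz} a), $f$ extends to a flat section on $W$. This is a nonzero homogeneous polynomial $\tilde f(x_1,\dots,x_k)$ of degree $e$, whose zero set is $\G$-invariant. It depends on some $x_i$. Giving general values to the other variables, we obtain a hypersurface of $V$ which is invariant under the foliation defined by $\omega_i$. The radial vector field is tangent to this foliation, so the hypersurface is a cone. Its projectivization is $\F_i$-invariant.
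\end{proof}

\begin{proof}[Proof of Corollary D]
Write $\ell=\ell_1+\dots+\ell_q$ with all $\ell_i\geq4$. Consider the foliations $\F_i=\varphi_i^*\G_i$, where $\varphi_i:\PP^n\dashrightarrow\PP^2$ is a linear projection and $\G_i\in\Fol^1(\PP^2,\ell_i)$. They are dense in an irreducible component $\Comp_i$ of $\Fol^1(\PP^n,\ell_i)$; see \cite{CLE,CP}. By Jouanolou's theorem \cite{Jou}, a very general $\G_i$ has no invariant algebraic curve. Then $\F_i$ has no invariant hypersurface, and so $\sym(\F_i)=0$. Corollary C gives a component $\Comp$. Its very general member is $\F=\bigcap\varphi_i^*\G_i$, with the $\varphi_i$ and the $\G_i$ very general.

The $\F_i$ are mild. By Lemmas \ref{position} and \ref{hypersurface}, some member of $\Comp$ has no invariant hypersurface. The existence of a nonzero polynomial $f$ of given positive degree dividing $\omega\wedge df$ is a closed condition on $[\omega]$. So a very general member of $\Comp$ has no invariant hypersurface.

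Suppose that such an $\F$ is a pullback under a dominant rational map $\PP^n\dashrightarrow Y$, and let $X$ be a component of a general fiber. Then $X$ is tangent to $\F$, so $\overline{\varphi_i(X)}$ is an algebraic subvariety tangent to $\G_i$. It must be a point. Hence $X$ lies in a general fiber of $(\varphi_1,\dots,\varphi_q)$, which has dimension $\max(n-2q,0)$. This gives $\dim Y\geq\min(n,2q)$.
\end{proof}

\subsection{Logarithmic factors}

Let $n\geq3$, and let $\LL$ be the foliation defined by
\[
\eta=\sum_{b=1}^{m'}\lambda_b\frac{df_b}{f_b},\qquad\deg f_b=e_b,\quad\sum\lambda_be_b=0,\quad m'\geq3,
\]
with the $f_b$ and $\lambda$ very general. Let $D_b=\{f_b=0\}$ and $D=\sum D_b$. We use two facts from \cite{CGM}. First, $\Sing(\LL)$ is the union of the sets $D_b\cap D_{b'}$ and finitely many points. Second, every first order deformation of $\LL$ is obtained by varying the $f_b$ and $\lambda$. The general points of $D_b\cap D_{b'}$ are Kupka points, so $\LL$ is mild.

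\begin{lemma}\label{log}
The space $\sym(\LL)$ is spanned by the section dual to $\eta$, that is, by the polynomial $\prod f_b$. Every element of $\cl(\LL)$ is the restriction of a form $\sum\nu_b\,df_b/f_b$ with $\sum\nu_be_b=0$.
\end{lemma}

\begin{proof}
The section dual to $\eta$ is flat because $\eta$ is closed. The quotient of two flat sections is a rational first integral. As $\lambda_1/\lambda_2\notin\mathbb Q$, there is no nonconstant meromorphic first integral near a general point of $D_1\cap D_2$. This proves the first claim.

Let $c\in\cl(\LL)$. The $2$-form $\beta=\eta\wedge c$ is well defined and logarithmic on $U_\LL$. By Hartogs' theorem it is a section of $\Omega^2_{\PP^n}(\log D)$. Its double residues along the connected varieties $D_b\cap D_{b'}$ form a constant skew matrix $B$. They determine $\beta$, since the $D_b$ have no nonzero regular $1$-forms and $\PP^n$ has no nonzero regular $2$-forms.

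Taking triple residues in $\eta\wedge\beta=0$ gives $\lambda\wedge B=0$. So $B=\lambda\wedge\nu$ for some $\nu\in\CC^{m'}$. The residue theorem on $D_b$ gives $\sum_{b'}B_{bb'}e_{b'}=0$, and therefore $\sum\nu_be_b=0$. Hence $\beta=\eta\wedge\sum\nu_b\,df_b/f_b$.
\end{proof}

\begin{proof}[Proof of Theorem E]
The map $c\mapsto\omega_0\wedge c$ identifies $\cl(\F_0)$ with a subspace of $H^0(\PP^n,\Omega^{q_0+1}(\ell_0))$ depending constructibly on $\F_0$. So these spaces form a vector bundle over a dense open subset of $\Comp_0$, which we take inside the smooth locus of $\Fol^{q_0}(\PP^n,\ell_0)$. Over it, the data $(\F_0,(f_b),(c_a),(\lambda_{ab}))$ are parametrized by a smooth irreducible variety $P$.

The form \eqref{quadr} has no poles on $U_{\F_0}$, because a product of logarithmic forms has at most simple poles. By Hartogs' theorem it is a polynomial form, depending algebraically on the parameters. It is locally decomposable, and it is integrable because the $\eta_a$ are closed along $\F_0$. We obtain a morphism $\psi$ to $\Fol=\Fol^{q_0+s}(\PP^n,\ell_0+\sum e_b)$, defined on the open subset of $P$ where the zeros of this form have codimension at least two.

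Divide $\{1,\dots,m\}$ into $s$ blocks with at least three elements each. Let $\eta_a$ be a very general logarithmic form with poles in the $a$-th block, defining a foliation $\F_a=\LL_a$ as above. Let $\F_0\in\Comp_0$ be general. By Lemma \ref{position}, we may assume that $\F_0,\F_1,\dots,\F_s$ are transverse in codimension two. Whenever $\sum\nu_be_b=0$, we have $\sum\nu_b\nabla^0f_b/f_b=\sum\nu_b\,df_b/f_b$ along $\F_0$. So these data define a point $p\in P$, and $\psi(p)=\F_0\cap\dots\cap\F_s$.

We claim that $d_p\psi$ is surjective, and we check this on each summand in Theorem A. Varying $\F_0$ alone gives the tangent space of the first factor. Varying the polynomials and the residues of $\eta_a$ gives the tangent space of the factor $\F_a$, by \cite{CGM}. Since $\sym(\F_0)=0$, the remaining vectors are the $\xi_a\otimes u$, where $a\geq1$, $\xi_a$ is dual to $\eta_a$, and $u\in\Theta\oplus\bigoplus_{j\neq a}\cl(\F_j)$.

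Every such $u$ is the restriction of an element $\tilde u$ of $\cl(\F_0)+\sum_b\CC\,\nabla^0f_b/f_b$. For $u\in\cl(\F_0)$ this is clear, and for $u\in\cl(\F_j)$ with $j\geq1$ it follows from Lemma \ref{log}. For $\Theta$, let $F_j$ be the product of the polynomials in the $j$-th block. Then $\nabla^jF_j=0$, so $\deg(F_j)\,\theta_{0j}=\nabla^0F_j/F_j$. Replacing $\eta_a$ by $\eta_a-\varepsilon\tilde u$ produces the tangent vector $\xi_a\otimes u$. This proves the claim.

Embed the analytic germ of $\Fol$ at $\psi(p)$ in a smooth germ with the same tangent space. The composite map from $(P,p)$ is a submersion. Hence $\Fol$ is smooth at $\psi(p)$, and the image of $\psi$ contains a neighborhood of this point. Since $P$ is irreducible, the closure of the image is a generically reduced irreducible component.
\end{proof}

\end{document}
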